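\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\1}{\mathbf 1}

\title{A short proof of adaptive posterior concentration\\ for mixtures of Gammas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the posterior distribution of a possibly unbounded density on $(0,\infty)$ under a Dirichlet process or finite mixture of Gamma densities. We give a short proof of the theorem of Bochkina and Rousseau that it concentrates at the rate $n^{-\beta/(2\beta+1)}(\log n)^q$, adaptively over local H\"older classes. The tests come from counting the crossings of two mixtures. The approximation comes from two exact identities for the Gamma kernel.

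The published statement is false in two situations: for an explicit, often empty, set of exponents $\beta\in(1,2)$, and when the prior on the number of components has a very light tail. We prove a corrected statement and give a counterexample for each situation.
\end{abstract}

\section{Introduction}

\subsection{Context: concentration rates for mixture priors}

Mixtures are among the most common priors in Bayesian density estimation, and their posterior concentration rates are known for several kernels. Gaussian location mixtures were studied by Ghosal and van der Vaart \cite{GV01,GV07}. Rates that adapt to any H\"older smoothness were obtained by Rousseau \cite{R10} for Beta kernels, and by Kruijer et al.\ \cite{KRV} and Shen et al.\ \cite{STG} for Gaussian kernels. Bochkina and Rousseau \cite[Theorem 2.1]{BR} treated Gamma kernels, allowing the true density to have a pole at $0$ and a polynomial tail. We know of no other proof of their theorem.

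Their proof checks the conditions of Ghosal et al.\ \cite{GGV}. It builds a net on the weights, means and shape of the mixture, derives a recursion for correction terms from a Gaussian approximation of the kernel, and estimates the approximating mixtures pointwise in several regions. The purpose of this paper is to replace these computations by three observations.
\begin{enumerate}
\item Two mixtures with $J$ components cross at most $2J$ times, whatever their means and their two shape parameters. One test, based on unions of intervals, therefore handles all of them. No net is needed, and the sieve restricts neither the means nor the shape.
\item Mixing against the Gamma kernel is an average of dilations, so powers of $x$ are eigenfunctions. This gives the correction terms in closed form and treats bounded and unbounded densities together.
\item A weighted $L_2$ distance between two mixtures is an explicit series in the moments of the mixing distributions. This gives the discretisation directly in $L_1$.
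\end{enumerate}

Each step has precedents. Comparing densities on the sets where one exceeds another is the method of Yatracos \cite{Y,DL}. Li and Schmidt \cite{LS} combine it with a crossing count for Gaussian mixtures, and our count is a form of Laguerre's rule of signs \cite{K}. Tests based on concentration inequalities were used for posterior rates in \cite{GN}, and Vapnik--Chervonenkis (VC) classes for posterior consistency in \cite{FT}. The iterated correction of the mixing density comes from \cite{R10,KRV}. Moment matching comes from \cite{GV01,GV07,Z}, and our series is a Gamma analogue of the Gaussian bound in \cite[Lemma 9]{WY}, used as in \cite{MWY}. The passage from approximation to prior mass follows \cite{GGV,STG}.

Section~\ref{sec:main} states the results and compares them with \cite{BR}. Section~\ref{sec:proofs} proves the theorem, using an approximation result established in Appendices~\ref{app:cont} and~\ref{app:finite}. Appendix~\ref{app:counter} contains the counterexamples and plays no part in the proof.

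\subsection{Setup and notation}

The sample $X^n=(X_1,\dots,X_n)$ is i.i.d.\ from a law $P_0$ with density $f_0$ on $(0,\infty)$. We write $\mathbb P_n$ for the empirical measure, $\Pi(\cdot\mid X^n)$ for the posterior, and $P_f$ for probability when the observations have density $f$. Constants, including those in $\lesssim$ and $O(\cdot)$, depend only on the prior and on the parameters fixed in Theorem~\ref{th:rate}. The same holds for the threshold in ``$n$ large''. All estimates are thus uniform in $\alpha$, $\beta$ and $f_0$.

We measure the size of a signed function $w$ by
\[
\Phi(w)=\int\frac{w^2}{f_0+|w|}=\int f_0\,\varphi(w/f_0),\qquad \varphi(t)=\frac{t^2}{1+|t|}.
\]
The function $\varphi$ is convex and $\varphi(ct)\le\max(1,c^2)\varphi(t)$. We have
\begin{equation}\label{eq:Phi}
\Phi(w)\le\int\min\Big(|w|,\frac{w^2}{f_0}\Big),\qquad
\Phi(w+w')\le2\Phi(w)+2\Phi(w'),\qquad
\|f-f_0\|_1^2\le3\Phi(f-f_0),
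\end{equation}
where the last inequality, for a density $f$, is Cauchy--Schwarz.

We use two textbook inequalities \cite[Chapters 2--4]{DL}.
\begin{itemize}
\item \emph{VC inequality.} If a class of sets has VC dimension $V$, then $E_0\sup_A|\mathbb P_n(A)-P_0(A)|\le C\sqrt{V/n}$, with $C$ universal.
\item \emph{Bounded differences.} If changing one observation changes a statistic $T$ by at most $1/n$, then $\Pr(T-ET\ge t)\le e^{-2nt^2}$ for $t>0$.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Prior model}

For a shape $z>0$ and a probability $P$ on $(0,\infty)$, let
\[
f_{P,z}=\int g_{z,\mu}\,dP(\mu),\qquad g_{z,\mu}(x)=\frac{(z/\mu)^z}{\Gamma(z)}x^{z-1}e^{-zx/\mu}.
\]

\noindent\textbf{Condition $(\mathcal P)$.} Under the prior $\Pi$, $z$ and $P$ are independent. For some $\rho_z\ge0$ and all large $x$,
\[
\Pi(x\le z\le2x)\gtrsim e^{-c\sqrt x(\log x)^{\rho_z}}.
\]
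There is a probability $G$ with density $\gtrsim\min(x,1/x)^b$, for some $b>0$, such that one of the following holds.
\begin{itemize}
\item \emph{Dirichlet process.} $P\sim DP(m,G)$ with mass $m>0$.
\item \emph{Finite mixture.} Given $K=k$, $P$ has $k$ atoms drawn i.i.d.\ from $G$ and, independently, Dirichlet$(d_1,\dots,d_k)$ weights. The $d_j$ may depend on $k$. For some $\rho_2\ge0$, $c_1,c_2>0$ and all $k\ge2$,
\[
e^{-c_2k(\log k)^{\rho_2}}\lesssim\Pi(K=k)\lesssim e^{-c_1k(\log k)^{\rho_2}},\qquad
\sum_jd_j\lesssim k,\qquad\sum_j(-\log d_j)_+\lesssim k\log k.
\]
\end{itemize}
Every prior of \cite{BR} satisfies $(\mathcal P)$. The upper bounds imposed there on the tails of $z$ and of $G$ are not needed.

\subsection{Functional classes}

Fix a positive function $L$, a number $\gamma\ge0$ and positive constants $C_0,C_1,C_2,e_0,\Delta,\rho_1$. For $\alpha\in(0,1]$ and $\beta>0$, put $r=\lceil\beta\rceil-1$ and $r_0=\lceil\beta/2\rceil-1$. The class $\mathcal Q_{\alpha,\beta}$ consists of the densities $f_0(x)=x^{\alpha-1}h(x)$ such that $h\le C_0$, $h$ is $r$ times continuously differentiable, and
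\begin{gather}
|h^{(r)}(x+y)-h^{(r)}(x)|\le L(x)|y|^{\beta-r}(1+|y|^\gamma)\qquad(x>0,\ y>-x,\ |y|\le\Delta),\label{eq:holder}\\
\int|a_j|^{(2\beta+e_0)/j}f_0\le C_1\quad(1\le j\le r),\qquad\int\Lambda^2f_0\le C_1,\label{eq:mom}\\
\int_x^\infty y^2f_0(y)\,dy\le C_2(1+x)^{-\rho_1}\qquad(x\ge0).\label{eq:tail}
\end{gather}
Here
\[
a_j(x)=\frac{x^jh^{(j)}(x)}{h(x)},\qquad\Lambda(x)=\frac{x^\beta(1+x^{\gamma+2r_0})L(x)}{h(x)}.
\]
This is the class of \cite{BR}, where $e_0$ is called $e$. The integrand $\Lambda^2f_0$ is a positive function divided by $h$, so $h>0$ almost everywhere.

\subsection{Posterior concentration rates}

Let $\rho=\max(5/2,\rho_z)$ for the Dirichlet process and $\rho=\max(5/2,\rho_z,\rho_2+3/2)$ for the finite mixture. Set
\[
\varepsilon_n=n^{-\beta/(2\beta+1)}(\log n)^q,\qquad q=\frac{2\rho\beta+1}{4\beta+2}.
\]
With $\theta=(2+\rho_1)\big(\frac12-\frac1{2\beta+e_0}\big)$ and $\nu=(2-\beta-\gamma)_+$, define the exceptional set
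\[
\mathcal E=\{\beta\in(1,2):\ (2-\beta)\theta<(\beta-1)\nu\}.
\]
If $\beta\in\mathcal E$, then $\nu>0$ and $\theta<\beta-1$. It follows that $\mathcal E\subset(1+\rho_1/2,\,2-\gamma)$, so $\mathcal E$ is empty when $\gamma+\rho_1/2\ge1$.

\begin{theorem}\label{th:rate}
Assume $(\mathcal P)$. Fix $\alpha_0\in(0,1]$, $0<\beta_0\le\beta_1$ and $L,\gamma,C_0,C_1,C_2,e_0,\Delta,\rho_1$. There is $M>0$ such that
\[
\sup_{\alpha\in[\alpha_0,1]}\ \sup_{\beta\in[\beta_0,\beta_1]\setminus\mathcal E}\ \sup_{f_0\in\mathcal Q_{\alpha,\beta}}
E_0\,\Pi\big(\|f-f_0\|_1>M\varepsilon_n\mid X^n\big)\longrightarrow0.
\]
\end{theorem}

The statement in \cite{BR} differs in two ways: it does not remove $\mathcal E$, and it takes $\rho=\max(5/2,\rho_z)$ for every $\rho_2$. It is false on both counts.

\begin{proposition}\label{prop:counter}
\begin{enumerate}
\item[(a)] Take a Dirichlet process prior satisfying $(\mathcal P)$, any $\gamma,e_0,\Delta,\rho_1$, and any $\beta\in\mathcal E$. There are $L,C_0,C_1,C_2$ and densities $f_0=f_{0,n}\in\mathcal Q_{1,\beta}$ such that, for every $q'$,
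\[
E_0\,\Pi\big(\|f-f_0\|_1\le n^{-\beta/(2\beta+1)}(\log n)^{q'}\mid X^n\big)\to0.
\]
\item[(b)] Take a finite mixture prior satisfying $(\mathcal P)$ with $\rho_z\le5/2$ and $\rho_2\ge1$. There are a class $\mathcal Q_{1,1}$, densities $f_0=f_{0,n}$ in it and $c>0$ such that
\[
E_0\,\Pi\big(\|f-f_0\|_1\le cn^{-1/3}(\log n)^{(\rho_2-4)/3}\mid X^n\big)\to0.
\]
\end{enumerate}
\end{proposition}

Part (a) applies, for example, to $\beta=3/2$, $\gamma=0$, $e_0=\rho_1=1/4$. It shows that, for the Dirichlet process, Theorem~\ref{th:rate} gives the published rate for every $(\beta,\gamma,e_0,\rho_1)$ for which the published statement is true. The discrepancy arises because \cite{BR} applies \eqref{eq:holder} to increments longer than $\Delta$.

For finite mixtures our $q$ is the published one whenever $\rho_2\le\max(1,\rho_z-3/2)$. This includes geometric and Poisson priors on $K$. For larger $\rho_2$ our $q$ is larger, because of a factor $\Pi(K=N)$ that is omitted from the prior mass bound in \cite{BR}. Part (b) shows that $q$ must grow with $\rho_2$, and that the published value $q=1$ fails when $\rho_2>7$. We do not determine the best power of $\log n$ for $\rho_2>\max(1,\rho_z-3/2)$.

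As in \cite{BR}, the theorem transfers to inverse Gamma mixtures through the map $x\mapsto1/x$, which preserves $L_1$ distances.

\subsection{Approximation of densities by Gamma mixtures}

Until the end of Appendix~\ref{app:finite}, the assumptions of Theorem~\ref{th:rate} are in force and $n$ is large. Put
\[
z_n=\big(n(\log n)^{1-\rho}\big)^{2/(2\beta+1)},\qquad s=\alpha_0/2,\qquad I_n=[n^{-2/s},n^{2/s}].
\]
Then $2z_n\le n^2$, $z_n^{-\beta}\ge1/n$, and
\begin{equation}\label{eq:balance}
z_n^{-\beta}\log n=\varepsilon_n^2,\qquad\sqrt{z_n}(\log n)^\rho=n\varepsilon_n^2\ge n^{1/(2\beta_1+1)}.
\end{equation}
From $h\le C_0$, \eqref{eq:tail} and Markov's inequality we get
\begin{equation}\label{eq:tails}
P_0(X_1>x)\le C_2x^{-2-\rho_1},\qquad\int(x^s+x^{-s})f_0\lesssim1,\qquad P_0(I_n^c)\lesssim n^{-2}.
\end{equation}

\begin{proposition}\label{prop:approx}
Let $z\in[z_n,2z_n]$.
\begin{enumerate}
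\item[(i)] There is a probability $Q_z$ on $I_n$ with $\Phi(f_{Q_z,z}-f_0)\lesssim z^{-\beta}$.
\item[(ii)] The same bound holds for a probability $P_z$ on $I_n$ with $O(\sqrt z(\log n)^{3/2})$ atoms.
\end{enumerate}
\end{proposition}

Part (i) is proved in Appendix~\ref{app:cont} and part (ii) in Appendix~\ref{app:finite}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:rate}}

The proof uses two lemmas, which are proved in the next two subsections. Let $\mathcal M_J$ be the set of all $f_{P,z}$ such that $z>0$ and $P$ has at most $J$ atoms.

\begin{lemma}\label{lem:evidence}
There is $C_*$ such that $\int\prod_{i\le n}(f/f_0)(X_i)\,d\Pi(f)\ge e^{-C_*n\varepsilon_n^2}$ with $P_0$-probability $1-o(1)$.
\end{lemma}

\begin{lemma}\label{lem:zeros}
The difference of two distinct elements of $\mathcal M_J$ has at most $2J$ zeros in $(0,\infty)$.
\end{lemma}

By Lemma~\ref{lem:evidence}, Bayes' formula and Fubini's theorem, for any set $B$ of parameters and any event $\mathcal R$,
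\begin{equation}\label{eq:bayes}
E_0\Pi(B\mid X^n)\le o(1)+P_0(\mathcal R)+e^{C_*n\varepsilon_n^2}\int_BP_f(\mathcal R^c)\,d\Pi.
\end{equation}

Let $J=\lceil Cn\varepsilon_n^2\rceil$. Let $\mathcal F_n$ be the set of $(P,z)$ for which the $J$ largest atoms of $P$ have total mass at least $1-1/n$. Under the Dirichlet process, the mass left after $J$ steps of stick-breaking has mean $(m/(m+1))^J$. Under the finite mixture, $\Pi(K>J)\lesssim e^{-c_1J}$. In both cases $\Pi(\mathcal F_n^c)\lesssim ne^{-cJ}$. For $C$ large, \eqref{eq:bayes} with $\mathcal R=\emptyset$ gives $E_0\Pi(\mathcal F_n^c\mid X^n)\to0$.

Let $\mathcal A$ be the class of unions of at most $2J+1$ intervals, which has VC dimension $4J+2$. Define
\[
T=\sup_{A\in\mathcal A}|\mathbb P_n(A)-P_0(A)|,\qquad\mathcal R=\{T>M\varepsilon_n/6\}.
\]
For $M$ large the VC inequality gives $E_0T\le M\varepsilon_n/12$. Hence $P_0(\mathcal R)\to0$ by bounded differences.

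Now let $f=f_{P,z}$, with $(P,z)\in\mathcal F_n$ and $\|f-f_0\|_1>M\varepsilon_n$. There is $\tilde f\in\mathcal M_J$ with $\|\tilde f-f\|_1\le2/n\le\varepsilon_n$. By Proposition~\ref{prop:approx}(ii), \eqref{eq:Phi} and \eqref{eq:balance}, there is $\tilde f_0\in\mathcal M_J$ with $\|\tilde f_0-f_0\|_1\le\varepsilon_n$. By Lemma~\ref{lem:zeros}, the set $A=\{\tilde f>\tilde f_0\}$ belongs to $\mathcal A$. For $M\ge18$,
\[
\int_A(f-f_0)\ge\tfrac12\|\tilde f-\tilde f_0\|_1-2\varepsilon_n\ge(M/2-3)\varepsilon_n\ge M\varepsilon_n/3.
\]
On $\mathcal R^c$, $\mathbb P_n(A)$ is therefore at least $M\varepsilon_n/6$ below its mean under $P_f$. Bounded differences gives $P_f(\mathcal R^c)\le e^{-M^2n\varepsilon_n^2/18}$. Take $M^2>18C_*$ and apply \eqref{eq:bayes} to the set of these $(P,z)$. \qed

\subsection{Proof of Lemma \ref{lem:evidence}}

For a large constant $C'$, let
\[
B_n=\big\{(P,z):\ \Phi(f_{P,z}-f_0)\le C'z_n^{-\beta},\quad f_{P,z}\ge n^{-C'}f_0\text{ on }I_n\big\}.
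\]

\emph{Step 1: a subset of $B_n$.} Fix $z\in[z_n,2z_n]$ and put $\delta=\sqrt{\log n/z}$. Consider the $O(\sqrt{z\log n})$ grid points $n^{-2/s}(1+\delta)^i$ that lie in $I_n$. Among the cells $[(1+n^{-2})^i,(1+n^{-2})^{i+1})$, $i\in\mathbb Z$, let $V_1,\dots,V_N$ be those that contain a grid point or an atom of $P_z$. Then $N\lesssim\sqrt z(\log n)^{3/2}$, and in particular $N<n$. Put $p_j=P_z(V_j)$. We claim that $(P,z)\in B_n$ whenever
\begin{equation}\label{eq:event}
P(V_j)\ge\frac{p_j+n^{-2}}{1+2/n}\qquad(1\le j\le N).
\end{equation}

Such a $P$ dominates $(1+2/n)^{-1}\tilde P$, where $\tilde P=\sum_jp_jP(\cdot\mid V_j)$. Hence $\|f_{P,z}-f_{\tilde P,z}\|_1\le4/n$. Lemma~\ref{lem:match}, applied on each $V_j$ with $D=1$ and $t=n^2$, gives $\|f_{\tilde P,z}-f_{P_z,z}\|_1\le e/n$. The first condition in $B_n$ now follows from \eqref{eq:Phi} and Proposition~\ref{prop:approx}(ii).

For $x\in I_n$, some $V_j$ satisfies $|x/\mu-1|\le2\delta$ for all $\mu\in V_j$. With $y=x/\mu$, Stirling's formula gives
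\[
xg_{z,\mu}(x)=\frac{z^ze^{-z}}{\Gamma(z)}e^{-z(y-1-\log y)}\ge e^{-z(y-1)^2}\ge n^{-4}.
\]
So $xf_{P,z}(x)\ge n^{-6}/2$, while $xf_0(x)\le C_0n^{2/s}$. This gives the second condition.

\emph{Step 2: prior mass.} Consider a Dirichlet$(d_1,\dots,d_k)$ vector with
\begin{equation}\label{eq:dir}
k\le n,\qquad\sum_jd_j\lesssim k,\qquad\sum_j(-\log d_j)_+\lesssim k\log n.
\end{equation}
Write it as $(Y_j/\sum_iY_i)_j$ with independent $Y_j\sim\text{Gamma}(d_j,1)$, and let $(p_j)$ be a probability vector. The coordinates satisfy the lower bounds in \eqref{eq:event} if $Y_j-p_j\in[n^{-2},2n^{-2}]$ for all $j$. Since $\Gamma(1+d)\le(1+d)^d$, this has probability at least
\[
\prod_{j\le k}\frac{d_j}{2e^2n^2}\big(n^2(1+d_j)\big)^{-d_j}\ge e^{-Ck\log n}.
\]

Each $V_j$, and the complement $V_{N+1}$ of their union, has $G$-measure at least $n^{-C}$. For the Dirichlet process, \eqref{eq:dir} thus holds with $k=N+1$ and $d_j=mG(V_j)$, and we set $p_{N+1}=0$. For the finite mixture, we require that $K=N$ and that the $j$th atom fall in $V_j$ for every $j$. This has probability $\gtrsim e^{-c_2N(\log N)^{\rho_2}}n^{-CN}$, and the weights satisfy \eqref{eq:dir}.

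In both cases \eqref{eq:event} has probability at least $\exp(-C\sqrt{z_n}(\log n)^\rho)$. Integrating over $z\in[z_n,2z_n]$ and using \eqref{eq:balance}, we get $\Pi(B_n)\ge e^{-Cn\varepsilon_n^2}$.

\emph{Step 3: the likelihood.} For $f=f_{P,z}$ with $(P,z)\in B_n$, put $y_f=\max(f/f_0,n^{-C'})$. For all $y\ge n^{-C'}$,
\[
y-1-\log y\lesssim\varphi(y-1)\log n,\qquad(\log y)^2\lesssim\varphi(y-1)(\log n)^2,
\]
as one sees by treating $y\ge1/2$ and $y<1/2$ separately. Also $\int y_ff_0\ge1$ and $\varphi(y_f-1)\le\varphi(f/f_0-1)$. By \eqref{eq:balance},
\[
-\int f_0\log y_f\le C\varepsilon_n^2,\qquad\int f_0(\log y_f)^2\lesssim\varepsilon_n^2\log n.
\]
By Jensen's inequality, the same bounds hold with $\log y_f$ replaced by $\ell=\int\log y_f\,d\Pi(f\mid B_n)$.

By \eqref{eq:tails}, all the $X_i$ lie in $I_n$ with probability $1-O(1/n)$. On that event $y_f(X_i)=(f/f_0)(X_i)$, so by Jensen's inequality the integral in the lemma is at least $\Pi(B_n)\exp\sum_i\ell(X_i)$. By Chebyshev's inequality, $\sum_i\ell(X_i)\ge-(C+1)n\varepsilon_n^2$ outside an event of probability $O(\log n/(n\varepsilon_n^2))=o(1)$. \qed

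\subsection{Proof of Lemma \ref{lem:zeros}}

Let the two densities be $f_1$ and $f_2$, with shapes $z_1\ge z_2$, and put $d=z_1-z_2$. Then
\[
F(x):=x^{1-z_1}(f_2-f_1)(x)=x^{-d}\sum_{j\le J}c_j'e^{-\lambda_j'x}-\sum_{j\le J}c_je^{-\lambda_jx},\qquad c_j,c_j'\ge0.
\]
By Rolle's theorem, the operator $\partial+\lambda=e^{-\lambda x}\,\partial\,e^{\lambda x}$ lowers the number of zeros by at most one. It therefore suffices to find at most $2J$ such operators that turn $F$ into a function with no zeros.

If $d=0$, then $F$ is a nonzero combination of at most $2J$ exponentials, and we annihilate all but one. If $d>0$, then $x^{-d}=\Gamma(d)^{-1}\int_0^\infty t^{d-1}e^{-tx}dt$. The first term of $F$ is thus $\int_0^\infty e^{-\lambda x}w(\lambda)\,d\lambda$ for a nonzero function $w\ge0$, and
\[
\prod_{j\le J}(\partial+\lambda_j)^2F(x)=\int_0^\infty\prod_{j\le J}(\lambda_j-\lambda)^2e^{-\lambda x}w(\lambda)\,d\lambda>0.
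\]
This proves the lemma. \qed

\appendix

\section{Proof of Proposition \ref{prop:approx}(i) and a related lemma}\label{app:cont}

By \eqref{eq:mom}, $\int a_j^2f_0$ and $\int|a_j|^{2\beta/j}f_0$ are bounded for $1\le j\le r$. Also $a_0=1$. For $v>0$, define $R_v$ by
\begin{equation}\label{eq:taylor}
vf_0(vx)=f_0(x)\sum_{j=0}^ra_j(x)\frac{v^\alpha(v-1)^j}{j!}+R_v(x).
\end{equation}
Thus $R_v(x)$ is $v^\alpha x^{\alpha-1}$ times the remainder in the Taylor expansion of $h(vx)$ about $x$.

\begin{lemma}\label{lem:taylor}
For all $v>0$, $\Phi(R_v)\lesssim|v-1|^{2\beta}+|v-1|^{2\beta+1}$.
\end{lemma}

\subsection{Proof of Proposition \ref{prop:approx}(i)}

Let $K_zw=\int g_{z,\mu}w(\mu)\,d\mu$. This operator preserves integrals and does not increase the $L_1$ norm. Let $U_1,U_2,\dots$ be i.i.d.\ with density $g_{z,1}$, and put $W_i=(U_1\cdots U_i)^{-1}$ and $W_0=1$. Since $\mu U_1$ has density $g_{z,\mu}$,
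\[
K_z^if_0(x)=E[W_if_0(W_ix)].
\]
For fixed $p>0$ and large $z$, the Gamma law satisfies $E|U_1-1|^p\lesssim z^{-p/2}$ and $EU_1^{-p}\lesssim1$. By H\"older's inequality, $E|W_i-1|^p\lesssim z^{-p/2}$ for $i\le r+1$. In particular, $\lambda_t:=EW_1^t=1+O(z^{-1/2})$ for $0<t\le r+1$.

Put $v=W_i$ in \eqref{eq:taylor} and take expectations. By convexity of $\Phi$ and Lemma~\ref{lem:taylor},
\begin{equation}\label{eq:expand}
K_z^if_0=f_0\sum_{j=0}^rm_{ij}a_j+S_i,\qquad\Phi(S_i)\lesssim z^{-\beta},
\end{equation}
where
\[
j!\,m_{ij}=E[W_i^\alpha(W_i-1)^j]=\sum_{l=0}^j\binom jl(-1)^{j-l}\lambda_{\alpha+l}^{\,i}.
\]
The first expression shows that $m_{ij}=O(z^{-j/2})$. Define
\[
u=\sum_{i=0}^r(I-K_z)^if_0,\qquad\text{so that}\qquad\int u=1,\qquad f_0-K_zu=(I-K_z)^{r+1}f_0.
\]

\emph{The error.} Expand $(I-K_z)^{r+1}f_0$ by \eqref{eq:expand}. The coefficient of $f_0a_j$ is
\[
\frac1{j!}\sum_{l=0}^j\binom jl(-1)^{j-l}(1-\lambda_{\alpha+l})^{r+1}=O(z^{-(r+1)/2}).
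\]
Since $r+1\ge\beta$ and $\int a_j^2f_0\lesssim1$, \eqref{eq:Phi} gives $\Phi(K_zu-f_0)\lesssim z^{-\beta}$.

\emph{The negative part.} In the same way $u=f_0\sum_jb_ja_j+S$, where
\[
b_0=\sum_{i=0}^r(1-\lambda_\alpha)^i\ge\tfrac12,\qquad b_j=O(z^{-j/2}),\qquad\Phi(S)\lesssim z^{-\beta}.
\]
Let $c=1/(2r+2)$. For $y\ge0$ and $1\le j\le r$, we have $(y-c)_+\lesssim y^{2\beta/j}$ and $(y-c)_+\lesssim\varphi(y)$. Hence
\[
\int u_-\le\int f_0\Big[\sum_{j=1}^r(|b_ja_j|-c)_++(|S|/f_0-c)_+\Big]\lesssim\sum_{j=1}^r|b_j|^{2\beta/j}+\Phi(S)\lesssim z^{-\beta}.
\]

\emph{Truncation.} By \eqref{eq:tails}, $\int x^{\pm s}K_z^if_0=(EU_1^{\pm s})^i\int x^{\pm s}f_0\lesssim1$. Therefore $\int_{I_n^c}|u|\lesssim n^{-2}$. Let $Q_z$ have density $\bar u$ proportional to $u_+\1_{I_n}$. Then $\|\bar u-u\|_1\lesssim z^{-\beta}$, and by \eqref{eq:Phi},
\[
\Phi(f_{Q_z,z}-f_0)\le2\|\bar u-u\|_1+2\Phi(K_zu-f_0)\lesssim z^{-\beta}.
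\]
This proves (i). \qed

\subsection{Proof of Lemma \ref{lem:taylor}}

Put $\delta=|v-1|$. If $\delta\ge1/2$, then $\Phi(R_v)\le\|R_v\|_1\lesssim\delta^{r+1}\lesssim\delta^{2\beta+1}$. So assume $0<\delta<1/2$, and let $H$ be the interval between $1$ and $v$. We cover $(0,\infty)$ by a few sets, on each of which $\int|R_v|$ or $\int R_v^2/f_0$ is $O(\delta^{2\beta})$. Taylor's formula gives
\begin{equation}\label{eq:rem}
|R_v(x)|\lesssim x^{\alpha-1}(x\delta)^r\sup_{t\in H}|h^{(r)}(tx)-h^{(r)}(x)|.
\end{equation}

\emph{Short increments.} On $\{x\delta\le\Delta\}$, \eqref{eq:holder} gives $|R_v|\lesssim\delta^\beta\Lambda f_0$, so $\int R_v^2/f_0\lesssim\delta^{2\beta}$ there. If $r=0$, the proof ends here, because
\[
\int_{x\delta>\Delta}|R_v|\lesssim P_0\big(X_1>\Delta/(2\delta)\big)\lesssim\delta^2\le\delta^{2\beta}.
\]
From now on $r\ge1$.

\emph{Points where $h$ varies quickly.} Let $\psi=h^{1/(2\beta)}$ and $\omega(x)=\int_H|\psi a_1|(tx)\,dt$. Then $|\psi(tx)-\psi(x)|\le\omega(x)$ for $t\in H$. (To allow for zeros of $h$, differentiate $(h+\eta)^{1/(2\beta)}$ and let $\eta\downarrow0$.) By Jensen's inequality,
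\[
\int\omega^{2\beta}x^{\alpha-1}dx\lesssim\delta^{2\beta}\int|a_1|^{2\beta}f_0\lesssim\delta^{2\beta}.
\]
On $B=\{\omega\ge\psi/2\}$ we have $h(x)+h(vx)\lesssim\omega(x)^{2\beta}$. Using \eqref{eq:taylor} and $y\le1+y^{2\beta/j}$,
\[
\int_B|R_v|\lesssim\int_B\big(f_0(x)+f_0(vx)\big)dx+\sum_{j=1}^r\int|\delta^ja_j|^{2\beta/j}f_0\lesssim\delta^{2\beta}.
\]
Outside $B$ we have $f_0(tx)\lesssim f_0(x)$ for $t\in H$. By Cauchy--Schwarz, every $w\ge0$ therefore satisfies
\begin{equation}\label{eq:avg}
\int_{B^c}\Big(\int_H(wf_0)(tx)\,dt\Big)^2\frac{dx}{f_0(x)}\lesssim\delta^2\int w^2f_0.
\end{equation}

\emph{Long increments.} It remains to treat $x\notin B$ with $x\delta>\Delta$. Let $V$ be an interval longer than $\Delta$. For each $y$, \eqref{eq:holder} bounds the oscillation of $h^{(r)}$ on $V$ by a constant times the sum of $L$ over $V\cap(y+\Delta\mathbb Z)$. Averaging over $y\in[0,\Delta]$ shows that this oscillation is $\lesssim\int_VL$.

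Take $V=xH$ in \eqref{eq:rem}. Since $r_0\ge1$ when $\beta>2$, we have $x^{r+1}\le x^{\beta+\nu}(1+x^{\gamma+2r_0})$ in all cases. Hence
\[
|R_v(x)|\lesssim\delta^rx^\nu\int_H(\Lambda f_0)(tx)\,dt.
\]
By \eqref{eq:avg}, the points with $x^\nu\le\delta^{\beta-r-1}$ contribute $O(\delta^{2\beta})$ to $\int R_v^2/f_0$. If $\nu=0$, no other points remain.

If $\nu>0$, then $r=1$ and the remaining points satisfy $x>x_\delta:=\delta^{-(2-\beta)/\nu}$. For these we use $|R_v(x)|\lesssim\delta|a_1f_0|(x)+\int_H|a_1f_0|(tx)\,dt$. By \eqref{eq:avg}, H\"older's inequality, \eqref{eq:mom} and \eqref{eq:tails}, their contribution is at most a constant times
\[
\delta^2\int_{x_\delta/2}^\infty a_1^2f_0\lesssim\delta^2P_0(X_1>x_\delta/2)^{1-2/(2\beta+e_0)}\lesssim\delta^2x_\delta^{-2\theta}\le\delta^{2\beta}.
\]
The last inequality is exactly the condition $\beta\notin\mathcal E$. \qed

\section{Approximation by finite mixtures}\label{app:finite}

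\begin{lemma}\label{lem:match}
Let $P$ and $Q$ be probabilities on $[a,a(1+\delta)]$ with the same moments of orders $0,\dots,D-1$. If $t\ge1$ and $t\delta^2\le1/2$, then $\|f_{P,z}-f_{Q,z}\|_1^2\le t^{-D}e^{2tz\delta^2}$.
\end{lemma}

\begin{proof}
By scaling, take $a=1$. For $y,y'\in[0,\delta]$, a Gamma integral gives
\[
\int\frac{g_{z,1+y}\,g_{z,1+y'}}{g_{z,1}}=(1-yy')^{-z}=\sum_{k\ge0}\binom{z+k-1}k(yy')^k.
\]
By Cauchy--Schwarz and this identity,
\[
\|f_{P,z}-f_{Q,z}\|_1^2\le\int\frac{(f_{P,z}-f_{Q,z})^2}{g_{z,1}}=\sum_{k\ge D}\binom{z+k-1}k\Big(\int(\mu-1)^kd(P-Q)(\mu)\Big)^2.
\]
Each squared integral is at most $\delta^{2k}\le t^{-D}(t\delta^2)^k$. The sum is thus at most $t^{-D}(1-t\delta^2)^{-z}\le t^{-D}e^{2tz\delta^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}(ii)]
Let $\delta=\sqrt{\log n/z}$ and $D=\lceil8\log n\rceil$. Cut $I_n$ into $O(\sqrt{z\log n})$ intervals whose endpoints have ratio at most $1+\delta$. By Carath\'eodory's theorem, the conditional law of $Q_z$ on each interval can be replaced by a law on the same closed interval with at most $D$ atoms and the same moments of orders below $D$. Call the resulting probability $P_z$. Lemma~\ref{lem:match} with $t=e$ gives $\|f_{P_z,z}-f_{Q_z,z}\|_1\le1/n$, and \eqref{eq:Phi} concludes.
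\end{proof}

The proof of Theorem~\ref{th:rate} is now complete.

\section{Counterexamples to the uncorrected statement}\label{app:counter}

\subsection{Proof of Proposition \ref{prop:counter}(a)}

We put a fast oscillation in the tail of $f_0$. It forces the common shape $z$ to be large, and the posterior is then too dispersed in the bulk.

\emph{The densities.} Put $\tau=2+\rho_1$ and $p=2\beta+e_0$. As $\beta\in\mathcal E$, we can choose $\kappa$ with $\theta/(\beta-1)<\kappa<\theta+\nu$. Then $\kappa>\tau/p$, and $\beta'=1+\theta/\kappa$ lies in $(1,\beta)$. Choose
\[
\frac1{2\beta+1}<b_1<b_2<b_3<\frac1{2\beta'+1},
\]
and set $N=\lceil n^{b_1}\rceil$, $Z=n^{2b_2}$, $k=n^{b_3}$, $x_n=k^{1/\kappa}$ and $A=x_n^{\tau/p}/k$. Then $A\to0$ and $A^2x_n^{-\tau}=k^{-2\beta'}$. Let $\chi\not\equiv0$ be smooth and supported in $[0,1/2]$, and define
\[
\bar f(x)=\tau(1+x)^{-1-\tau},\qquad\psi(x)=\chi\big(\log(x/x_n)\big)\cos(k\log x+\phi_n),\qquad f_0=\bar f\,(1+A\psi).
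\]
By the intermediate value theorem, we can choose the phase $\phi_n$ so that $\int\bar f\psi=0$.

We have $f_0\asymp\bar f$ and $\int|a_1|^pf_0\lesssim1+(Ak)^px_n^{-\tau}\lesssim1$. Moreover $|f_0''(x)|\lesssim\bar f(x)(1+x)^{\kappa+\tau/p-2}$. Take $L$ to be a large multiple of this last function. Then \eqref{eq:holder} holds, and $\Lambda^2f_0\lesssim(1+x)^{2(\kappa-\theta-\nu)-1}$ is integrable. So $f_0$ lies in a class $\mathcal Q_{1,\beta}$ that does not depend on $n$.

For $\delta=|v-1|<1/2$,
\[
|R_v|\lesssim\bar f\,\big(\delta^2+A\min(k\delta,k^2\delta^2)\1_{[x_n/2,4x_n]}\big).
\]
Since $\min(y,y^2)\le y^{\beta'}$, we get $\Phi(R_v)\lesssim\delta^{2\beta'}$. So the conclusion of Lemma~\ref{lem:taylor} holds with $\beta'$ in place of $\beta$. That lemma is the only place where \eqref{eq:holder} and $\mathcal E$ were used. Hence \eqref{eq:bayes} holds with $\beta'$, and its factor $e^{C_*n\varepsilon_n^2}$ is then $\exp(o(nk^{-2\beta'}))$, by the choice of $b_3$.

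\emph{The shape is large.} Let $U$ have density $g_{z,1}$. For $z\le Z$ and $|\xi|\ge k/2$, the product formula for $\Gamma$ gives
\[
|EU^{i\xi}|^2=\prod_{j\ge0}\Big(1+\frac{\xi^2}{(z+j)^2}\Big)^{-1}\le\Big(1+\frac{k^2}{16Z^2}\Big)^{-Z}=o(n^{-2}).
\]
The Fourier transform of $t\mapsto\psi(e^t)$ has bounded $L_1$ norm, and its $L_1$ norm on $\{|\xi|\le k/2\}$ is $o(1/n)$. By Fourier inversion, $|E\psi(\mu U)|\le1/n$ for all $\mu>0$. So $W=\prod_i(1+A\psi(X_i))$ has mean at most $e$ under every $f_{P,z}$ with $z\le Z$.

Under $P_0$, $\log W$ has mean $\asymp nA^2\int\psi^2\bar f\asymp nk^{-2\beta'}$ and variance $O(nk^{-2\beta'})$. Let $\mathcal R=\{\log W\le cnk^{-2\beta'}\}$ with $c$ small. Then $P_0(\mathcal R)\to0$, and $P_f(\mathcal R^c)\le\exp(1-cnk^{-2\beta'})$ when $z\le Z$. By \eqref{eq:bayes}, $E_0\Pi(z\le Z\mid X^n)\to0$.

\emph{The posterior is dispersed.} Condition on the data, on $z>Z$, and on the latent means $\mu_1,\dots,\mu_n$. By conjugacy \cite{F}, $P=Y/S$, where $Y$ is a Gamma process with shape measure $mG+\sum_i\delta_{\mu_i}$ and total mass $S=n+O_P(\sqrt n)$. Let $\eta_n=n^{-\beta/(2\beta+1)}(\log n)^{q'}$. We show that $\|f_{P,z}-f_0\|_1\le\eta_n$ has conditional probability $o(1)$, uniformly in the conditioning variables.

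For $u\in[0,1]$ and $j\in\mathbb Z$, put
\[
V_j=[e^{(j+u)/N},e^{(j+1+u)/N}),\qquad T_j=S\int_{V_j}f_{P,z}=\int\Pr(\mu U\in V_j)\,dY(\mu).
\]
If $u$ is uniform, $\mu$ and $\mu U$ lie in different cells with probability at most $NE|\log U|=o(1)$. We can therefore fix $u$ so that $E\sum_j|T_j-Y(V_j)|=o(n)$. For $1\le j\le N$ we have $P_0(V_j)\ge2c/N$, with $c>0$ fixed.

If $\|f_{P,z}-f_0\|_1\le\eta_n$, then $\sum_j|T_j-nP_0(V_j)|\le n\eta_n+|S-n|$. As $n\eta_n^2=o(N)$, this bound is $o_P(\zeta_n\sqrt{nN})$ for some $\zeta_n\to0$. So, outside an event of probability $o(1)$, at least half of the indices $1\le j\le N$ must then satisfy
\begin{equation}\label{eq:cell}
|T_j-nP_0(V_j)|\le\zeta_n\sqrt{n/N}\qquad\text{and}\qquad Y(V_j)\ge cn/N.
\end{equation}

Since $N=o(\sqrt z)$, the central limit theorem gives $\Pr(\mu U\in V_j)\ge1/3$ for $\mu\in V_j$. Thus $T_j=w_jY(V_j)+T_j'$, where $w_j\ge1/3$ depends on the normalised restriction of $Y$ to $V_j$, and $T_j'$ on the restriction to $V_j^c$. The pair $(w_j,T_j')$ is independent of the Gamma variable $Y(V_j)$.

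By Stirling's formula, $y^{d-1}e^{-y}/\Gamma(d)\lesssim y^{-1/2}$ for $y\ge1$, uniformly in $d>0$. Hence \eqref{eq:cell} has probability $O(\zeta_n)$ for each $j$. By Markov's inequality, it holds for half of the indices with probability $O(\zeta_n)=o(1)$. \qed

\subsection{Proof of Proposition \ref{prop:counter}(b)}

For integers $k\ge1$, the densities
\[
f_0(x)=e^{-x}+\frac{\sin(2\pi kx)}{10k}\1_{[1,2]}(x)
\]
all lie in one class $\mathcal Q_{1,1}$, with $\gamma=0$, $\Delta=1$ and $L(x)$ a multiple of $e^{-x}$. Here $n\varepsilon_n^2=n^{1/3}(\log n)^{(2\rho_2+4)/3}$. Let $J=\lceil Cn^{1/3}(\log n)^{(4-\rho_2)/3}\rceil$. We have $\Pi(K>J)\lesssim e^{-c_1J(\log J)^{\rho_2}}$. For $C$ large, \eqref{eq:bayes} thus gives $E_0\Pi(K>J\mid X^n)\to0$, uniformly in $k$.

Take $k=3J$ and $f\in\mathcal M_J$. Since $e^{-x}=g_{1,1}(x)$, Lemma~\ref{lem:zeros} shows that $f(x)-e^{-x}$ does not change sign on at least $J$ of the $k$ periods of the sine. Each such period contributes at least $1/(10\pi k^2)$ to $\|f-f_0\|_1$. Hence $\|f-f_0\|_1\gtrsim1/J$ for every $f\in\mathcal M_J$. \qed

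\end{document}
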